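\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.4cm,right=2.4cm,top=3cm,bottom=3cm]{geometry}

\DeclareMathOperator{\bdn}{bdn}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\RV}{RV}
\DeclareMathOperator{\ac}{ac}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{introSeq}{Theorem \ref{ThmSeq}}
\newtheorem*{introBenign}{Theorem \ref{ThmBenign}}
\newtheorem*{introMixed}{Theorem \ref{ThmMixed}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Transfer Principle\\ for Burden in Henselian Valued Fields}
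\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Touchard expressed the burden of several kinds of Henselian valued fields through their residue fields and value groups. We give a short proof of his formulas, including the enriched case and that of infinite burden. The reduction to the leading term structure follows from the fact that certain balls attached to an inp-pattern have a common point. The reduction to the residue field and the value group uses automorphisms of a short exact sequence.
\end{abstract}

\tableofcontents

\section*{Introduction}

Burden is a dimension that goes back to Shelah's classification theory \cite{She90} and was named by Adler \cite{Adl07}. It counts the independent ways in which a definable set can be cut into infinitely many almost disjoint pieces. It is bounded exactly in $\mathrm{NTP}_2$ theories, and it equals the dp-rank in NIP theories.

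For a Henselian valued field, the Ax--Kochen--Ershov philosophy predicts that the burden depends only on the residue field and the value group. In equicharacteristic $0$, Chernikov \cite{Che14} obtained an upper bound. Chernikov and Simon \cite{CS19} then proved a transfer theorem for burden $1$, using the leading term structure $\RV$ as an intermediate stage. Sinclair \cite{Sin21} showed that, with an angular component in the language, the two burdens add up. Without one the answer is more delicate, and it was found by Touchard \cite{Tou23}.

Our purpose is to give a shorter proof of Touchard's theorems; the statements below are all his. Section \ref{SecPrel} collects the classical tools. In Section \ref{SecSeq} we treat a pure exact sequence $\cM$ of abelian groups $0\to A\to B\to C\to 0$, with arbitrary extra structure on $A$ and on $C$. Let $\cD$ consist of the finite conjunctions of formulas $\exists y\ (rx=sy)$ with $r,s\in\mathbb N$.

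\begin{introSeq}[{\cite[Theorem 2.2]{Tou23}}]
The burden of $\cM$ is given by
\[\bdn(\cM)=\max_{D\in\cD}\bigl(\bdn(A/D(A))+\bdn(D(C))\bigr).\]
\end{introSeq}

Section \ref{SecFields} contains the two main theorems. As in \cite{Tou23}, a valued field is \emph{benign} if it is Henselian of equicharacteristic $0$, algebraically closed, or algebraically maximal Kaplansky. In both theorems the residue field $k$ and the value group $\Gamma$ may each carry arbitrary extra structure.

\begin{introBenign}[{\cite[Theorem 3.12]{Tou23}}]
If $K$ is benign, then
\[\bdn(K)=\max_{n\geq 0}\bigl(\bdn(k^\star/{k^\star}^n)+\bdn(n\Gamma)\bigr).\]
\end{introBenign}

\begin{introMixed}[{\cite[Theorem 3.21]{Tou23}}]
Let $K$ be Henselian and unramified of mixed characteristic, with $k$ perfect, and let $K_{\ac}$ be an expansion by compatible angular components. Then
\[\bdn(K)=\bdn(K_{\ac})=\max\bigl(\aleph_0\cdot\bdn(k),\ \bdn(\Gamma)\bigr).\]
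\end{introMixed}

We keep the two-stage plan of \cite{CS19,Tou23}. Like those papers, we take the classical elimination of field quantifiers as known. No result of either paper is assumed. The proof is shortened in three places.
\begin{itemize}
\item To reduce to $\RV$ one needs a common centre for all the sets of a pattern. In \cite{Tou23} it is found by a case analysis of indiscernible pseudo-Cauchy sequences and fans, supported by a calculus of partial sums in $\RV$. Infinite depth and mixed characteristic require further cases. We observe that the balls spanned by the centres of two rows meet pairwise, and that any common point of these balls works. One argument covers all depths and characteristics (Theorem \ref{ThmRV}).
\item The earlier proofs first linearise formulas, using \cite[Proposition 5.1]{Fle11} or a classification of $1$-types. We only need to approximate the roots of finitely many polynomials (Lemma \ref{LemPrep}).
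\item For exact sequences, \cite{Tou23} applies the quantifier elimination theorem of Aschenbrenner, Chernikov, Gehret and Ziegler \cite{ACGZ22} and then rewrites the resulting terms. We use neither step. The automorphisms $x\mapsto x+h(\nu x)$, where $\nu\colon B\to C$ is the projection and $h\in\operatorname{Hom}(C,A)$, give the necessary invariance directly (Lemma \ref{LemTwist}).
\end{itemize}

Several ingredients are borrowed. The observation that a centre of one row cannot satisfy another row is due to Chernikov and Simon. Lemma \ref{LemProd}, the lower bounds, and the distinction between constant and disjoint cosets in Theorem \ref{ThmSeq} appear in \cite{Tou23}; we include their proofs. The automorphisms above are classical in the theory of group extensions, and pure-injectivity is also the background of \cite{ACGZ22}. Lemma \ref{LemPrep} is a weak form of the linearisation results, phrased in the terminology of \cite{CHR22}, and averaging conjugates is an old device of valuation theory.

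\section{Preliminaries}\label{SecPrel}

\subsection{On burden}

We work in monster models. Definable sets may be imaginary and may use parameters.

\begin{definition}
An \emph{inp-pattern}, or simply a \emph{pattern}, of \emph{depth} $\kappa$ in a definable set $U$ is a family $X_{i,j}=\phi_i(U,b_{i,j})$, for $i<\kappa$ and $j<\omega$, such that:
\begin{enumerate}
\item for each $i$ there is $\ell_i<\omega$ such that no point lies in $\ell_i$ sets of the row $(X_{i,j})_{j<\omega}$;
\item for each path $f\colon\kappa\to\omega$, the intersection $\bigcap_{i}X_{i,f(i)}$ is non-empty.
\end{enumerate}
The \emph{burden} $\bdn(U)$ is the supremum of the depths of patterns in $U$. We allow $U$ to be an infinite Cartesian product, each formula mentioning finitely many coordinates.
\end{definition}

Patterns pull back along definable surjections. Patterns of depths $\kappa_1$ in $U$ and $\kappa_2$ in $V$ combine into one of depth $\kappa_1+\kappa_2$ in $U\times V$. A set has a pattern of depth $1$ if and only if it is infinite.

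Our proofs determine exactly which depths occur. The formulas therefore hold both for the ordinary supremum (possibly $\infty$) and under Adler's convention, which writes an unattained supremum $\lambda$ as $\lambda_-$. Under that convention, $\bdn(U)+\bdn(V)$ is the supremum of the sums $\kappa_1+\kappa_2$ as above. Likewise $\aleph_0\cdot\bdn(U)$ is the supremum of the sums $\sum_{m<\omega}\kappa_m$, where each $\kappa_m$ is the depth of a pattern in $U$.

\begin{fact}[{\cite[Lemma 2.2]{Che14}}]\label{FactInd}
Keeping its formulas, one can replace the parameters of a pattern by a mutually indiscernible array, that is, one in which each row is indiscernible over the other rows.
\end{fact}

In such an array every path has the same type as column $0$. So a family with mutually indiscernible parameters is a pattern as soon as column $0$ is consistent and each row is inconsistent.

The next fact is a special case of the sub-multiplicativity of burden. It is needed only for Theorem \ref{ThmMixed}.

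\begin{fact}[{\cite[Theorem 2.5]{Che14}}]\label{FactSub}
If $\kappa$ is infinite and $U^n$ has a pattern of depth $\kappa$ for some finite $n\geq 1$, then so does $U$.
\end{fact}

We write $S\sqcup T$ for the disjoint union of two structures, with no symbol linking them.

\begin{lemma}\label{LemProd}
Let $U$ and $V$ be products of definable sets of $S$ and of $T$ respectively. A pattern of depth $\kappa$ in $U\times V$, in the structure $S\sqcup T$, yields patterns in $U$ and in $V$, in the structures $S$ and $T$, whose depths add up to $\kappa$.
\end{lemma}

\begin{proof}
Take the parameters mutually indiscernible, and fix a point $d$ of column $0$. By induction on formulas, each $\phi_i$ is a finite disjunction of formulas $\theta\wedge\chi$, with $\theta$ from $S$ and $\chi$ from $T$. In each row keep a disjunct that $d$ satisfies in column $0$. The result is still a pattern. Since $\theta$ and $\chi$ share no variable, the row of $\theta$'s or the row of $\chi$'s is inconsistent. Keep an inconsistent one, and sort the rows into two groups accordingly.
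\end{proof}

\subsection{On abelian groups}

A \emph{pp-formula} is an existentially quantified finite system of homogeneous $\mathbb Z$-linear equations. Such formulas are closed under conjunction, define subgroups, and are evaluated coordinatewise in direct products. If $\psi(z,y)$ is one, then each non-empty set $\psi(G,e)$ is a coset of $\psi(G,0)$. By diagonalising the integer matrix of coefficients of the quantified variables, one sees that every pp-formula in one variable is equivalent, in all abelian groups at once, to a member of $\cD$.

\begin{fact}[{see \cite[Chapter 2]{Pre88}}]\label{FactCompact}
An $\aleph_1$-saturated abelian group $A$ is algebraically compact: a system of $\mathbb Z$-linear equations with constants in $A$, of any size, has a solution in $A$ if each finite subsystem does. Equivalently, $A$ is a direct summand of every abelian group containing it as a pure subgroup.
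\end{fact}

\subsection{On valued fields}\label{SubsecVF}

Let $(K,\val)$ have valuation ring $\cO$, residue field $k$ and value group $\Gamma$. It is \emph{algebraically maximal} if it has no proper immediate algebraic extension. In residue characteristic $p>0$, it is \emph{Kaplansky} if $\Gamma$ is $p$-divisible and $k$ has no finite extension of degree divisible by $p$. We consider two settings, both given by elementary classes:
\begin{itemize}
\item[(B)] $K$ is benign, and $\Delta=\{0\}$;
\item[(M)] $K$ is Henselian of characteristic $(0,p)$, and $\Delta=\mathbb N\cdot\val(p)$.
\end{itemize}
For $\delta\in\Delta$ put $\fm_\delta=\{x:\val(x)>\delta\}$, $\RV_\delta^\star=K^\star/(1+\fm_\delta)$ and $\RV_\delta=\RV_\delta^\star\cup\{0\}$. Let $\rv_\delta\colon K\to\RV_\delta$ be the natural map. We omit the index $0$.

The \emph{$\RV$-structure} consists of the sorts $\RV_\delta$ with their multiplication, the projections between them, and the images $\oplus_\delta$ of the graph of addition under $\rv_\delta$. We allow any enrichment of this structure, in particular any enrichment of $k$ and of $\Gamma$. By $\bdn(K)$ we mean the burden of the field sort. It bounds the burdens of $k$, $\Gamma$ and $\RV_\delta$.

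\begin{fact}[Elimination of field quantifiers]\label{FactQE}
In both settings, every formula with field variables $x$ and remaining variables $y$ is equivalent to one of the form
\[\psi\bigl(\rv_\delta(P_1(x)),\dots,\rv_\delta(P_s(x)),y\bigr),\]
where $\delta\in\Delta$, the $P_l$ lie in $\mathbb Z[x]$, and $\psi$ is a formula of the (enriched) $\RV$-structure.
\end{fact}

For Henselian fields of characteristic $0$, see \cite{Bas91} and \cite[Proposition 4.3]{Fle11}. For algebraically maximal Kaplansky fields of any characteristic, which include the algebraically closed ones, see \cite[Theorem 2.6]{Kuh94} and \cite[Appendix A]{HH19}. The extension to enrichments is \cite[Proposition A.9]{Rid17}.

An element of $\RV_\delta$ of non-negative value has a well-defined residue in $\cO/\fm_\delta$. If $\xi,\eta,\zeta\in\RV_\delta$ are not all zero and $\tau$ is one of them of least value, then
\begin{equation}\label{EqPlus}
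\oplus_\delta(\xi,\eta,\zeta)\iff\text{the residues of $\xi/\tau$ and $\eta/\tau$ add up to that of $\zeta/\tau$.}
\end{equation}
Indeed, as $x,y,z$ range over the representatives of $\xi/\tau,\eta/\tau,\zeta/\tau$, the element $x+y-z$ ranges over a coset of $\fm_\delta$.

\section{Burden of pure short exact sequences}\label{SecSeq}

Let $\cM$ be an exact sequence of abelian groups
\[0\longrightarrow A\longrightarrow B\overset{\nu}{\longrightarrow}C\longrightarrow 0,\]
in which $A$ is identified with a pure subgroup of $B$. Each of $A$ and $C$ may be enriched, possibly with new sorts, but no new symbol involves $B$ or links the two sides. By $\bdn(\cM)$ we mean $\bdn(B)$.

By Fact \ref{FactCompact} we may fix a splitting $B=A\times C$. It need not be definable in $\cM$, but it makes $\cM$ definable in $A\sqcup C$. In particular, $\cM$ induces no additional structure on $A$ or on $C$.

\begin{lemma}\label{LemTwist}
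Let $X\subseteq B$ be definable over a finite tuple $b$, and let $d\in X$. Let $e$ list the images under $\nu$ of the entries of $b$ that lie in $B$. Then there is a pp-formula $\psi(z,y)$ such that $C\models\psi(\nu d,e)$ and $d+\psi(A,0)\subseteq X$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the set of pp-formulas true of $(\nu d,e)$ in $C$. By saturation, it suffices to show that $d+a\in X$ whenever $A\models\psi(a,0)$ for all $\psi\in\Psi$.

For such an $a$, consider the following system in unknowns $(t_c)_{c\in C}$:
\[t_{c+c'}=t_c+t_{c'}\quad(c,c'\in C),\qquad t_{\nu d}=a,\qquad t_{e_l}=0\quad(\text{all }l).\]
Solvability of a finite subsystem is expressed by $\psi(a,0)$ for a pp-formula $\psi$. This formula belongs to $\Psi$, as witnessed by $t_c=c$. So Fact \ref{FactCompact} provides a solution, that is, a homomorphism $h\colon C\to A$ with $h(\nu d)=a$ and $h(e)=0$.

The map given by $x\mapsto x+h(\nu x)$ on $B$, and by the identity on all other sorts, is an automorphism of $\cM$. It fixes $b$ and sends $d$ to $d+a$.
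\end{proof}

\begin{theorem}\label{ThmSeq}
We have $\bdn(\cM)=\max_{D\in\cD}\bigl(\bdn(A/D(A))+\bdn(D(C))\bigr)$.
\end{theorem}

\begin{proof}
\textbf{Lower bound.} Let $D\in\cD$. The splitting shows that $\nu^{-1}(D(C))=A+D(B)$ and $A\cap D(B)=D(A)$. Hence
\[a+b\longmapsto(a+D(A),\nu b)\qquad(a\in A,\ b\in D(B))\]
is a well-defined surjection from $\nu^{-1}(D(C))$ onto $A/D(A)\times D(C)$. It is definable in $\cM$, so we can pull patterns back along it.

\textbf{Upper bound.} Let $X_{i,j}=\phi_i(B,b_{i,j})$ be a pattern of depth $\kappa$. If $\kappa$ is infinite, then Lemma \ref{LemProd} applied to $B=A\times C$ gives a pattern of depth $\kappa$ in $A$ or in $C$. These are the cases where $D$ is $x=0$ or $x=x$.

Suppose that $\kappa$ is finite. Take the parameters mutually indiscernible and fix $d\in\bigcap_iX_{i,0}$. Lemma \ref{LemTwist}, applied to $X_{i,0}$ and $d$, gives a pp-formula $\psi_i$. Form $e_{i,j}$ from $b_{i,j}$ as in that lemma, and put
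\[D_i(z)=\psi_i(z,0),\qquad Z_{i,j}=\psi_i(C,e_{i,j}).\]
The sets $Z_{i,j}$ are cosets of $D_i(C)$. By indiscernibility, those of row $i$ are either all equal, in which case we write $i\in I$, or pairwise disjoint. Define
\[Y_{i,j}=\begin{cases}\{x\in B:\nu x\in Z_{i,0}\text{ and }x+D_i(A)\subseteq X_{i,j}\}&\text{if }i\in I,\\ \{x\in B:\nu x\in Z_{i,j}\}&\text{if }i\notin I.\end{cases}\]
Each row is inconsistent and $d$ lies in column $0$, so this is a pattern.

Let $D\in\cD$ be equivalent to $\bigwedge_{i\in I}D_i$. Every $Y_{i,j}$ is invariant under translation by $D(A)$. Every point $x$ on a path satisfies $\nu x\in\bigcap_{i\in I}Z_{i,0}=\nu d+D(C)$. Thus the sets $(Y_{i,j}-d)\cap(A\times D(C))$ descend to a pattern of depth $\kappa$ in $A/D(A)\times D(C)$, and Lemma \ref{LemProd} gives the bound.

Finally, the maximum exists. If $\bdn(A)$ and $\bdn(C)$ are finite, the terms form a bounded set of integers. Otherwise every term is at most $\max(\bdn(A),\bdn(C))$, which is itself a term.
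\end{proof}

\begin{corollary}\label{CorTF}
If $C$ is torsion-free, then $\bdn(\cM)=\max_{n\geq 0}\bigl(\bdn(A/nA)+\bdn(nC)\bigr)$.
\end{corollary}

\begin{proof}
These are the terms given by the formulas $\exists y\ (x=ny)$. We check that they dominate the term of any $D\in\cD$. If $D$ has a conjunct $\exists y\ (rx=sy)$ with $s=0\neq r$, then $D(C)=0$ and we take $n=0$. Otherwise let $n\geq1$ be the product of the non-zero coefficients $s$. Then $nA\subseteq D(A)$, so $A/D(A)$ is a quotient of $A/nA$. Moreover $D(C)\subseteq C$, and $C$ is in definable bijection with $nC$.
\end{proof}

\section{Burden of Henselian valued fields}\label{SecFields}

\subsection{Reduction to the leading terms}

Here $K$ is in setting (B) or (M), with any enrichment of its $\RV$-structure. We say that a finite tuple $F$ from $K$ \emph{$\delta$-prepares} a set $X\subseteq K$ if, for all $d\in X$ and $x\in K$,
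\[\val(x-d)>\max_{a\in F}\val(d-a)+\delta\ \Longrightarrow\ x\in X.\]

\begin{lemma}\label{LemPrep}
For every formula $\phi(x,y)$, with $x$ a single field variable, there are $N\geq1$ and $\delta\in\Delta$ such that each set $\phi(K,b)$ is $\delta$-prepared by a tuple of length $N$.
\end{lemma}

\begin{proof}
Extend $\val$ to $K^{\mathrm{alg}}$. We first show that for each $N\geq 1$ there is $\eta\in\Delta$ with the following property: every $\alpha\in K^{\mathrm{alg}}$ of degree $m\leq N$ admits $a_\alpha\in K$ with
\begin{equation}\label{EqApprox}
\val(d-\alpha)\leq\val(d-a_\alpha)+\eta\qquad\text{for all }d\in K.
\end{equation}

In setting (M) and in equicharacteristic $0$, take $\eta=\val(N!)$, and let $a_\alpha$ be the mean of the conjugates $\alpha_1,\dots,\alpha_m$ of $\alpha$. By Henselianity all the $d-\alpha_l$ have the same value. Their sum is $m(d-a_\alpha)$, which gives \eqref{EqApprox}.

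In the remaining cases $K$ is algebraically maximal, and we take $\eta=0$. The set $\val(\alpha-K)$ has a maximum. If not, $\alpha$ would be a pseudo-limit of a pseudo-Cauchy sequence in $K$ with no pseudo-limit in $K$. That sequence would be of algebraic type by \cite[Theorem 2]{Kap42}, and would produce a proper immediate algebraic extension by \cite[Theorem 3]{Kap42}. Choose $a_\alpha$ attaining the maximum. The ultrametric inequality then gives \eqref{EqApprox}.

Now write $\phi$ as in Fact \ref{FactQE}, with polynomials $P_l$ and some $\delta'\in\Delta$. Let $N\geq 1$ bound the sum of their degrees in $x$. Given $b$, let $\alpha$ range over the roots of those $P_l(x,b)$ that are not identically zero. Let $F$ list the corresponding $a_\alpha$, padded to length $N$.

If $\val(x-d)>\max_{a\in F}\val(d-a)+\eta+\delta'$, then $\val(x-d)>\val(d-\alpha)+\delta'$ for each root $\alpha$. In other words, $(x-\alpha)/(d-\alpha)$ differs from $1$ by an element of value greater than $\delta'$. Multiplying over the roots gives $\rv_{\delta'}(P_l(x,b))=\rv_{\delta'}(P_l(d,b))$ for every $l$. So $\delta=\eta+\delta'$ works.
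\end{proof}

\begin{theorem}\label{ThmRV}
If $K$ has a pattern of depth $\kappa\geq2$, then $K^\star$ has a pattern of depth $\kappa$ in which each row is the preimage, under some $\rv_\delta$, of a family uniformly definable in the $\RV$-structure. The value $\delta\in\Delta$ may depend on the row.
\end{theorem}

\begin{proof}
Let $X_{i,j}=\phi_i(K,b_{i,j})$ be the given pattern, and let $\delta_i$ be given by Lemma \ref{LemPrep} for $\phi_i$. Append to $b_{i,j}$ a tuple $F_{i,j}$ that $\delta_i$-prepares $X_{i,j}$, and add to $\phi_i$ the first-order clause saying so. We may then take the parameters mutually indiscernible.

Fix $d\in\bigcap_iX_{i,0}$. For each $i$, choose a coordinate $a_{i,0}$ of $F_{i,0}$ for which $r_i=\val(d-a_{i,0})$ is largest. Let $a_{i,j}$ be the same coordinate of $F_{i,j}$. By preparation,
\begin{equation}\label{EqBall}
\val(x-d)>r_i+\delta_i\ \Longrightarrow\ x\in X_{i,0}.
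\end{equation}
Put $\epsilon=\delta_0+\delta_1$. Let $E_{j,l}$ be the smallest closed ball containing $a_{0,j}$ and $a_{1,l}$, a singleton if these points coincide.

\medskip\noindent\textbf{Step 1.} \emph{For every $c\in E_{0,0}$ and every $i$, we have $c+(d-c)(1+\fm_{\delta_i+\epsilon})\subseteq X_{i,0}$.}

If $i'\neq i$, then $a_{i,0}\notin X_{i',0}$, since otherwise $a_{i,0}$ would lie in every set of row $i'$ by mutual indiscernibility. So \eqref{EqBall} for row $i'$ gives $r_i\leq r_{i'}+\delta_{i'}$, an inequality that also holds for $i'=i$. The closed ball of radius $\min(r_0,r_1)$ about $d$ contains $a_{0,0}$ and $a_{1,0}$, and hence contains $c$. Therefore
\[r_i\leq\min(r_0,r_1)+\epsilon\leq\val(d-c)+\epsilon.\]
Any point $x\neq d$ of $c+(d-c)(1+\fm_{\delta_i+\epsilon})$ satisfies $\val(x-d)>\val(d-c)+\epsilon+\delta_i\geq r_i+\delta_i$. Now apply \eqref{EqBall}.

\medskip\noindent\textbf{Step 2.} \emph{The balls $E_{j,l}$ have a common point.}

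Fix $l$ and $l'$. Row $0$ is indiscernible over row $1$, so the truth of
\[\val(a_{0,j}-a_{1,l})\leq\val(a_{0,j}-a_{1,l'})\]
does not depend on $j$. Exchanging $l$ and $l'$ if necessary, we may assume that it holds. Then $a_{1,l'}\in E_{j,l}\cap E_{j',l'}$ for all $j$ and $j'$. Thus any two of the balls meet. They therefore form a chain, and saturation gives a common point $c$.

\medskip\noindent\textbf{Step 3.} \emph{Centring at $c$.} Put
\[Y_{i,j}=\{x\in K: c+x(1+\fm_{\delta_i+\epsilon})\subseteq X_{i,j}\}.\]
Since $Y_{i,j}\subseteq X_{i,j}-c$, the rows satisfy the first condition for a pattern. Given a path $f$, take an automorphism $\sigma$ with $\sigma(b_{i,0})=b_{i,f(i)}$ for all $i$. As $c\in E_{f(0),f(1)}=\sigma(E_{0,0})$, the image of Step 1 under $\sigma$ shows that $\sigma(d)-c\in\bigcap_iY_{i,f(i)}$. So $(Y_{i,j})$ is a pattern.

Discard the finitely many sets of row $0$ that contain $0$, and intersect all sets with $K^\star$. This gives a pattern in $K^\star$. The sets in row $i$ are unions of fibres of $\rv_{\delta_i+\epsilon}$, and by Fact \ref{FactQE} their images are uniformly definable in the $\RV$-structure.
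\end{proof}

\subsection{Benign fields}

\begin{theorem}\label{ThmBenign}
Let $K$ be benign, with $k$ and $\Gamma$ each arbitrarily enriched. Then
\[\bdn(K)=\bdn(\RV^\star)=\max_{n\geq0}\bigl(\bdn(k^\star/{k^\star}^n)+\bdn(n\Gamma)\bigr).\]
\end{theorem}

\begin{proof}
Here $\Delta=\{0\}$, so Theorem \ref{ThmRV} turns a pattern of depth at least $2$ in $K$ into one of the same depth in $\RV^\star$. Depth $1$ transfers too: if $K$ is infinite then so is $\RV^\star$, because either $\Gamma$ is infinite or $\RV=K$. Conversely, patterns in $\RV^\star$ pull back to $K$. This proves the first equality.

By \eqref{EqPlus}, the $\RV$-structure is definable in the exact sequence
\[1\longrightarrow k^\star\longrightarrow\RV^\star\longrightarrow\Gamma\longrightarrow0,\]
where $k^\star$ is enriched by the field $k$, the group $\Gamma$ by its order, and both by any given extra structure. This enriched sequence is in turn definable in $K$. As $\Gamma$ is torsion-free, the sequence is pure, and Corollary \ref{CorTF} gives the second equality.
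\end{proof}

\subsection{Unramified fields of mixed characteristic}

Now let $K$ be in setting (M), with $\val(p)$ the least positive value and $k$ perfect. For $n\geq1$ put $R_n=\cO/p^n\cO$. This is $\cO/\fm_\delta$ for $\delta=(n-1)\val(p)$.

The $p$-adic completion of $\cO$ is a strict $p$-ring with residue field $k$, so it is the ring of Witt vectors $W(k)$ \cite[Chapter II, \S\S5--6]{Ser79}. Witt coordinates thus identify $R_n$ with $k^n$, compatibly in $n$, and the ring operations become polynomial maps. Each coordinate $\cO\to k$, $x\mapsto x_m$, is definable in $K$. Indeed, $x=\sum_{m<n}p^m[x_m^{1/p^m}]$ in $R_n$, and the Teichm\"uller representative $[a]\in R_n$ is the $p^{n-1}$-th power of any lift of $a^{1/p^{n-1}}$.

\emph{Compatible angular components} are homomorphisms $\ac_n\colon K^\star\to R_n^\times$ that extend the residue maps on $\cO^\times$ and commute with the projections $R_{n+1}\to R_n$. They exist when $K$ is $\aleph_1$-saturated, by Fact \ref{FactCompact}, because $\cO^\times$ is pure in $K^\star$. Each $\ac_n$ is trivial on $1+p^n\cO$, so adding these maps is an enrichment of the $\RV$-structure.

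\begin{theorem}\label{ThmMixed}
Let $K$ be as above, with $k$ and $\Gamma$ each arbitrarily enriched. Let $K_{\ac}$ be an expansion of $K$, or of an elementary extension, by compatible angular components. Then
\[\bdn(K)=\bdn(K_{\ac})=\max\bigl(\aleph_0\cdot\bdn(k),\ \bdn(\Gamma)\bigr).\]
\end{theorem}

\begin{proof}
Since $\bdn(K)\leq\bdn(K_{\ac})$, it suffices to bound $\bdn(K)$ from below and $\bdn(K_{\ac})$ from above.

\textbf{Lower bound.} Patterns in $\Gamma$ pull back along $\val$. Given patterns in $k$ of depths $\kappa_m$ for $m<\omega$, pull the $m$-th one back to $\cO$ along $x\mapsto x_m$. Each map $\cO\to k^n$ is onto, so by compactness these rows together form a pattern of depth $\sum_m\kappa_m$.

\textbf{Upper bound.} For $\delta=(n-1)\val(p)$, the pair $(\ac_n,\val)$ identifies $\RV_\delta^\star$ with $R_n^\times\times\Gamma\subseteq k^n\times\Gamma$. The residue of $(u,\gamma)$, for $\gamma\geq0$, is $u\cdot(p/\ac_n(p))^m$ if $\gamma=m\val(p)$ with $m<n$, and is $0$ otherwise. So by \eqref{EqPlus} the $\RV$-structure of $K_{\ac}$ is definable, with parameters, in $k\sqcup\Gamma$.

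Take a pattern of depth $\kappa$ in $K_{\ac}$. As $\Gamma$ is infinite, we may assume $\kappa\geq2$. Theorem \ref{ThmRV} then gives a pattern of depth $\kappa$ in $k^\omega\times\Gamma$, in the structure $k\sqcup\Gamma$. Apply Lemma \ref{LemProd}, and group the rows in $k^\omega$ by the last coordinate they mention. We obtain
\[\kappa=\kappa'+\sum_{n\geq1}\mu_n,\]
where $\Gamma$ has a pattern of depth $\kappa'$ and $k^n$ has one of depth $\mu_n$.

If $k$ is finite, all the $\mu_n$ vanish and $\kappa=\kappa'$. If $k$ is infinite, let $\lambda_n=\mu_n$ when $\mu_n$ is infinite, and $\lambda_n=1$ otherwise. By Fact \ref{FactSub}, $k$ has a pattern of depth $\lambda_n$ for each $n$. The sum $\sum_n\lambda_n$ is infinite and at least $\sum_n\mu_n$. Hence $\kappa\leq\max(\kappa',\sum_n\lambda_n)$, as required.
\end{proof}

\end{document}
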